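# COMPUTATIONAL LIMITS OF ESTIMATION IN ADDITIVE MODELS WITH AN UNKNOWN LINK

Claude

*Autonomous unpublished manuscript*

Additive regression functions can be estimated at a one-dimensional rate by simple backfitting algorithms. The same rate is minimax when the additive index enters through an unknown smooth link. We show that in this model the curse of dimensionality returns for broad classes of efficient algorithms. For a twice differentiable link and components, the minimax risk is of order $n^{-4/5}$ in every dimension $d$. Polynomials of degree up to $n^c$ in the responses cannot improve on $n^{-8/(8+d)}$, up to an arbitrarily small power of $n$. A polynomial-time estimate attains $n^{-8/(9+d)}$ up to logarithms, and this exponent is exact for statistical query algorithms. Under a standard hardness conjecture for noisy parity equations, no polynomial-time estimate has an exponent larger than $16/(8+d)$.

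**1. Introduction.** Additive models escape the curse of dimensionality in two senses. The optimal rate of convergence is that of a one-dimensional problem (Stone [26]), and this rate can be reached by an algorithm that only ever smooths in one dimension. The second property is the subject of the literature on backfitting, from Buja, Hastie and Tibshirani [4] to the smooth backfitting estimate of Mammen, Linton and Nielsen [19]. Mammen and Park [20] showed that a particularly simple iteration already has the oracle accuracy of local linear smoothing. For extensions to known monotone links, see [11] and [27].

The first property extends much further. Horowitz and Mammen [12] proved that the one-dimensional rate persists for regression functions
$$F\big(m_1(x_1)+\cdots+m_d(x_d)\big)$$
with an unknown smooth link $F$, and also for nested functions of this kind. Results of the same type for deep neural networks are a leading explanation of why such networks work with many covariates; see Bauer and Kohler [3], Schmidt-Hieber [22] and Kohler and Langer [15]. All these estimates are defined as global minimizers of nonconvex criteria. This leaves open whether the second property extends as well. Is there a backfitting algorithm, or any feasible algorithm, that attains the one-dimensional rate?

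In this paper we show that the answer is negative already for a single link, and we determine the size of the loss. Suppose that the components have $\beta$ derivatives and the link has $\gamma\le\beta$ derivatives. Write the squared error rate as $n^{-2\gamma/(2\gamma+d_*)}$ and call $d_*$ the effective dimension. Without computational restrictions $d_*=1$. We prove that $d_*\ge d/\beta$ for estimates of low degree in the responses, and that $d_*=1+(d-1)/\beta$ is attained in polynomial time. These two values differ by less than one. For statistical query algorithms the second value is exact. None of these statements rests on a conjecture. For arbitrary polynomial-time algorithms we prove that $d_*$ grows linearly in $d$, assuming that sparse noisy parity equations are hard to detect.

Several lower bounds for related problems are known. Giordano, Ray and Schmidt-Hieber [9] showed that Gaussian process regression is suboptimal for the present model, and Schmidt-Hieber [22] gave a bound of this kind for wavelet series estimates. These results concern particular linear methods. Periodic links were used by Shamir [23] and by Song, Zadik and Bruna [24] to prove hardness of learning when the dimension tends to infinity. Parity problems were used for the same purpose by Daniely [5], and for tensor completion by Barak and Moitra [2]. Luo and Gao [18] found a gap between the minimax and the low-degree rate in graphon estimation. In our problem the dimension, the smoothness classes and the form of the model are all fixed, and only the sample size grows. We are not aware of an earlier computational lower bound for regression with an unknown link in this classical setting.

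Section 2 states the results, introduces the polynomial-time estimate and explains the source of the difficulty. Section 3 compares the rates and lists what remains open. Section 4 contains the assumptions and all proofs.

**2. Feasible estimation with an unknown link.** We observe i.i.d. pairs $(X^i,Y^i)$, $i=1,\dots,n$, with $X^i\in[0,1]^d$ and
$$(2.1)\qquad Y^i=f(X^i)+\varepsilon^i,\qquad f(x)=F\big(m_1(x_1)+\cdots+m_d(x_d)\big).$$
The errors are sub-Gaussian. The components have $\beta\ge2$ bounded derivatives and the link has $\gamma$ bounded derivatives, where $1\le\gamma\le\beta$. Precise conditions are given as (A1)–(A4) in Section 4. Let $\|\cdot\|$ be the $L_2$ norm under the law of $X^i$, and let
$$R_n(\widehat f)=\sup E\|\widehat f-f\|^2,$$
where the supremum runs over all distributions that satisfy these conditions.

The class of functions (2.1) has sup-norm entropy of order $t^{-1/\gamma}$ at radius $t$. The minimax risk is therefore of order $n^{-a_0}$; compare [12]. Here and below
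$$(2.2)\qquad a_0=\frac{2\gamma}{2\gamma+1},\qquad a_1=\frac{2\beta\gamma}{2\beta\gamma+d},\qquad a_2=\frac{2\beta\gamma}{2\beta\gamma+d+\beta-1}.$$

We say that an estimate has *order* $D$ if it can be written as
$$(2.3)\qquad \widehat f(x)=\sum_{S\subset\{1,\dots,n\},\ |S|\le D}A_S\big(x,X^1,\dots,X^n,(Y^i)_{i\in S}\big)$$
with arbitrary measurable functions $A_S$. Linear smoothers, including classical and smooth backfitting, have order one. Every polynomial of degree $D$ in the responses has order $D$, however its coefficients depend on the design. Polynomials of logarithmic degree are commonly used as a proxy for efficient algorithms such as spectral methods; see Kunisky, Wein and Bandeira [17]. Our first result allows the degree to be a power of $n$.

THEOREM 2.1. *Assume* (A1)–(A4). *For each $\tau>0$ there is $c>0$ such that, for $n$ large enough, every estimate of order at most $n^c$ satisfies*
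$$R_n(\widehat f)\ge n^{-a_1-\tau}.$$
*This remains true if the design is uniform, the errors are independent of the design, and the link is a suitable function $F=F_n$ that is known to the statistician.*

We have $a_1<a_0$ as soon as $d>\beta$. We now construct a feasible estimate that comes close to the exponent $a_1$.

Put $p=\lceil n^{1/(2\beta\gamma+d+\beta-1)}\rceil$ and divide $[0,1]^d$ into cubes of side $1/p$. The estimate is computed separately on each cube. On the cube with lowest corner $x^0$, use the coordinates $t_j=p(x_j-x_j^0)\in[0,1]$. The *candidates* for the additive index are the polynomials
$$(2.4)\qquad P(x)=\sum_{j=1}^d\sum_{a=0}^{\beta-1}\alpha_{ja}t_j^a,\qquad |\alpha_{ja}|\le p^{-a},\quad \alpha_{ja}\in p^{-\beta}\mathbb Z.$$
The values of $P$ on the cube lie in the interval $J_P$ of length $4d/p$ centered at $P(x^0)$.

A function on an interval is said to have *level* $l$ if it is a polynomial of degree less than $\beta$ on each of $2^l$ equal subintervals. Let $\mathcal S_P$ be the linear span of the products
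$$(2.5)\qquad G(P(x))\,H_1(t_{j_1})\cdots H_r(t_{j_r}),\qquad 0\le r<\gamma.$$
Here $G$ is defined on $J_P$, the $H$'s are defined on $[0,1]$, and the levels of the factors satisfy
$$(2.6)\qquad 2^{l_0+l_1+\cdots+l_r}\le p^{\beta-1}.$$
For each candidate, fit the observations in the cube by linear least squares in $\mathcal S_P$. Keep the fit with the smallest residual sum of squares and truncate it to $[-1,1]$. Call the resulting estimate $\widehat f_{\rm loc}$.

THEOREM 2.2. *Under* (A1)–(A4), *the estimate $\widehat f_{\rm loc}$ can be computed with $O(n^{\beta(\beta+1)/2+4})$ arithmetic operations, and*
$$R_n(\widehat f_{\rm loc})\le C(\log n)^{2\gamma}\,n^{-a_2}.$$

The power of $n$ in the running time does not depend on $d$. Local selection of an index is an idea of Juditsky, Lepski and Tsybakov [13]. The exponent $a_2$ appears in their work, for part of the range of $(\beta,\gamma)$, with sup-norm loss and an inner function that need not be additive.

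For a known Lipschitz link the upper and lower exponents coincide.

COROLLARY 2.1. *Assume* (A1)–(A4) *with $\gamma=1$, and suppose that $F$ is known. The risk $C n^{-2\beta/(2\beta+d)}\log n$ is attainable with polynomially many arithmetic operations and evaluations of $F$. For each $\tau>0$ there is $c>0$ such that, for large $n$ and the worst link, every estimate of order at most $n^c$ has risk at least $n^{-2\beta/(2\beta+d)-\tau}$.*

The minimax risk in Corollary 2.1 is at most of order $n^{-2\beta/(2\beta+1)}$. The rate in the corollary, in contrast, is the one that holds when the index is an *arbitrary* function of $d$ variables with $\beta$ derivatives. For these estimates the additive structure is of no use in the worst case.

Next we consider statistical query algorithms; see Feldman et al. [7]. Such an algorithm adaptively chooses square integrable functions $\varphi(x,y)$. For each of them it receives a number that differs from $E\varphi(X,Y)$ by at most the standard error $[\operatorname{Var}\varphi(X,Y)/n]^{1/2}$. Any such answer is called admissible. No restriction is put on the computations between queries. This covers gradient descent on a network of any architecture, provided that its analysis uses the gradients only to within their sampling error.

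THEOREM 2.3. *Assume* (A2)–(A4). *Let $X$ be uniform and let $Y\in\{-1,1\}$ with $E(Y|X)=f(X)$.*

(i) *There is an algorithm with polynomially many queries such that $\|\widehat f-f\|^2\le C(\log n)^{2\gamma}n^{-a_2}$ for all $f$ and all admissible answers.*

(ii) *For each $\tau>0$ there is $c>0$ with the following property for large $n$. For every randomized algorithm with at most $\exp(n^c)$ queries, there are $f$ and an admissible rule for answering such that $\|\widehat f-f\|^2\ge n^{-a_2-\tau}$ with probability at least $1/2$.*

Our last result covers all polynomial-time algorithms and therefore needs a complexity assumption. We use the hardness of sparse noisy parity equations, stated as (H) in Section 4. An estimate is called polynomial-time if a randomized algorithm computes $\widehat f(x)$ in $n^{O(1)}$ steps from the binary expansions of $x$ and of the data.

THEOREM 2.4. *Let $d\ge3$ and assume* (A1)–(A4) *and* (H). *For every polynomial-time estimate and every $\tau>0$,*
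$$R_n(\widehat f)\ge n^{-2a_1-\tau}$$
*for infinitely many $n$. This remains true for uniform design and binary responses.*

The exponent $2a_1$ tends to zero as $d$ grows. The functions (2.1) belong to the hierarchical classes of [3] and [15], and those papers allow binary responses. So under (H), and for large $d$, no polynomial-time training method attains the rates proved there uniformly over these classes.

We end this section with a heuristic explanation. Take $F(t)=\delta\cos(kt)$ with $\delta=k^{-\gamma}$. Then
$$(2.7)\qquad f(x)=\delta\operatorname{Re}\prod_{j=1}^d e^{\mathrm ikm_j(x_j)}.$$
A component with $\beta$ derivatives can change the phase $km_j$ freely on each of $p=k^{1/\beta}$ intervals. Thus (2.7) contains a tensor of rank one with $dp$ unknown phases. If each factor averages to zero, smoothing against one covariate at a time shows nothing, and backfitting has no starting point.

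Exhaustive search finds the phases when $n\delta^2$ is of order $p$. Known efficient methods for independent phases need order $p^{d/2}$, and this is the mechanism behind Theorem 2.4. For Theorem 2.1 we randomize the components on many scales, so that the local frequencies are hidden as well as the phases. This raises the threshold to almost $p^d$. At that point there are enough data to treat each of the $p^d$ cubes separately, which is what $\widehat f_{\rm loc}$ does.

**3. Comparison of rates.** Table 1 evaluates the exponents for $\beta=\gamma=2$, the usual smoothness in the theory of backfitting. Estimates of low order miss the minimax rate from $d=3$ on. Under (H), all polynomial-time estimates miss it from $d=13$ on. The effective dimension in Theorems 2.1–2.3 is $d/2$ or $(d+1)/2$. Thus the structure (2.1) allows these methods to halve the dimension, whereas without a link backfitting reduces it to one.

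TABLE 1
*Exponents $a$ of the risk $n^{-a}$ for $\beta=\gamma=2$. A dash means that the bound is weaker than the minimax bound*

| | Formula | $d=3$ | $d=5$ | $d=10$ | $d=20$ | $d=50$ |
|---|---|---|---|---|---|---|
| Minimax | $4/5$ | 0.800 | 0.800 | 0.800 | 0.800 | 0.800 |
| Limit for polynomial time under (H) | $16/(8+d)$ | – | – | – | 0.571 | 0.276 |
| Limit for low order | $8/(8+d)$ | 0.727 | 0.615 | 0.444 | 0.286 | 0.138 |
| Attained in polynomial time; exact for queries | $8/(9+d)$ | 0.667 | 0.571 | 0.421 | 0.276 | 0.136 |
| Smoothing without structure | $4/(4+d)$ | 0.571 | 0.444 | 0.286 | 0.167 | 0.074 |

The lower bounds are minimax statements. They do not exclude a fast asymptotic rate at a fixed, nondegenerate $f$. They also use oscillating links, and this matters. For monotone Lipschitz links and bounded responses, the algorithm of Kakade et al. [14], applied with an additive reproducing kernel, has a polynomial rate whose exponent does not depend on $d$.

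The exact exponent for arbitrary polynomial-time estimates is not determined here. Under (H) it lies between $a_2$ and $\min(a_0,2a_1)$. Theorem 2.3 alone should not be taken as evidence that it equals $a_2$, because statistical queries are known to be weaker than spectral methods in some tensor problems (Dudeja and Hsu [6]).

**4. Assumptions and proofs.**

4.1. *Assumptions.* A function is said to have $s$ derivatives bounded by one if its derivatives of orders $0,\dots,s-1$ are bounded by one and the last of them has Lipschitz constant one.

(A1) The pairs $(X^i,Y^i)$ are i.i.d., $X^i\in[0,1]^d$ with fixed $d\ge2$, and $E[\exp(t\varepsilon^i)|X^i]\le\exp(t^2)$ for all real $t$.

(A2) Each $m_j:[0,1]\to\mathbb R$ has $\beta$ derivatives bounded by one.

(A3) The link $F:\mathbb R\to\mathbb R$ has $\gamma$ derivatives bounded by one.

(A4) The numbers $\beta$ and $\gamma$ are integers with $\beta\ge2$ and $1\le\gamma\le\beta$.

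The following hypothesis is used only in Theorem 2.4. Let $b_{j,u}$, for $1\le j\le d$ and $u\in\mathbb Z_p$, be independent random signs. An *equation* is a pair $(u,y)$ with $u$ uniform on $\mathbb Z_p^d$ and $y\in\{-1,1\}$. Under the null distribution, $y$ is an independent fair sign. Under the planted distribution, $y=\prod_jb_{j,u_j}$ with probability $3/4$. The equations are independent given $b$.

(H) For no $\eta>0$ is there a randomized algorithm that runs in time $p^{O(1)}$ and distinguishes the two distributions from $\lfloor p^{d/2-\eta}\rfloor$ equations with error probabilities tending to zero as $p\to\infty$.

This is the noisy $d$-XOR conjecture; see Alekhnovich [1], and see [8] and [16] for supporting lower bounds. The usual version, with a single set of variables, implies (H): split the variables into $d$ groups and discard the equations that do not meet every group.

Below, $C$ denotes constants that depend only on $d,\beta,\gamma$ and on the auxiliary parameters $L$ and $\eta$.

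4.2. *Proof of Theorem* 2.1. Fix an integer $L>4$. For a large integer $B$ put
$$p=B^L,\qquad k=p^\beta,\qquad \delta=k^{-\gamma},\qquad F(t)=\delta\cos(kt).$$
This link satisfies (A3).

For $0\le l\le L$, let $\mathcal I_l$ be the partition of $[0,1]$ into intervals of length $h_l=B^{-l}$. For an interval $I$, let $\Delta_I$ be the tent function that equals the distance to the nearest endpoint on $I$ and vanishes elsewhere. With independent variables $\xi_I$, uniform on $[-1,1]$, define a random function $m$ by
$$(4.1)\qquad m^{(\beta-1)}=\frac1L\sum_{l=0}^{L-1}\sum_{I\in\mathcal I_l}\xi_I\Delta_I,\qquad m(0)=\cdots=m^{(\beta-2)}(0)=0.$$
Each inner sum has Lipschitz constant at most one and is bounded by $h_l/2$. So $m$ satisfies (A2). The main step is the following bound on oscillatory integrals.

LEMMA 4.1. *Let $\mu$ be a fixed function satisfying* (A2), *and let $r,r'$ be integers with $1\le|r|\le d$ and $|r'|\le d$. For $B$ large enough, with probability at least $1-Le^{-B}$,*
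$$\Big|\int_0^1\exp\{\mathrm ik(rm+r'\mu)\}\,dx\Big|\le CB^4/p.$$

PROOF. Put $\Phi=k(rm+r'\mu)$ and $G=\Phi^{(\beta-1)}/(kr)$. Let $G_l$ be obtained from $G$ by deleting from (4.1) the terms with index $l$ or larger. The functions $G$ and $G_l$ have Lipschitz constant at most $d+1$, and $|G-G_l|\le h_l/2$.

Call $I\in\mathcal I_l$ *open* if $|G_l(x_I)|\le(d+3)h_l$, where $x_I$ is its midpoint. If $I\in\mathcal I_l$ is not open, then
$$(4.2)\qquad |G|\ge h_l\quad\text{throughout }I.$$
The partitions form a tree in which each interval has $B$ children. Let $N_l$ be the number of intervals in $\mathcal I_l$ that are open together with all their ancestors.

Condition on the variables $\xi_I$ belonging to $\mathcal I_0,\dots,\mathcal I_{l-1}$. They determine the $N_l$ intervals. If $I$ is one of them and $J$ is a child of $I$, then
$$G_{l+1}(x_J)=G_l(x_J)+\xi_I\Delta_I(x_J)/L.$$
So $J$ is open with conditional probability at most $(d+3)Lh_{l+1}/\Delta_I(x_J)$. The ratios $\Delta_I(x_J)/h_{l+1}$ take the values $1/2,3/2,\dots$, each at most twice. Hence the number $\zeta_I$ of open children of $I$ has conditional mean at most $C\log B$.

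The $\zeta_I$ are conditionally independent and lie in $[0,B]$. Using $e^t\le1+2t$ on $[0,1]$, we get
$$E\exp\Big(\sum_I\zeta_I/B\Big)\le\exp\big(2CN_l(\log B)/B\big).$$
By Markov's inequality, $N_{l+1}\le2CN_l\log B+B^2$ except with probability $e^{-B}$. Since $N_0\le1$, it follows that with probability at least $1-Le^{-B}$ we have $N_l\le B^3$ for all $l\le L$, provided that $B$ is large.

On this event, descend from $[0,1]$ and stop at an interval if it is not open or belongs to $\mathcal I_L$. This gives a partition into at most $(L+1)B^4$ intervals. It suffices to show that each of them contributes at most $C/p$ to the integral.

An interval of $\mathcal I_L$ has length $1/p$. On any other interval $I\in\mathcal I_l$ of the partition, (4.2) gives
$$|\Phi^{(\beta-1)}|\ge kh_l\ge p^{\beta-1}.$$
If $\beta\ge3$, we use van der Corput's lemma ([25], Chapter VIII, Section 1.2). It states that $|\int_Ie^{\mathrm i\Phi}|\le c_j\lambda^{-1/j}$ whenever $j\ge2$ and $|\Phi^{(j)}|\ge\lambda$ on $I$. With $j=\beta-1$ this gives $C/p$. If $\beta=2$, then $|\Phi''|\le Ck$ almost everywhere, and integration by parts gives
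$$\Big|\int_Ie^{\mathrm i\Phi}\Big|\le\frac2{kh_l}+\int_I\frac{|\Phi''|}{\Phi'^2}\le\frac C{kh_l}\le\frac Cp.\qquad\square$$

*The prior.* Let $m_1,\dots,m_d$ be independent copies of $m$. Put $z(x)=\sum_jm_j(x_j)$ and $f_z=\delta\cos(kz)$, and let $z'$ be an independent copy of $z$. The integrals over $[0,1]^d$ below factorize over the coordinates. By Lemma 4.1, applied conditionally on $z'$, there is an event $\mathcal E$ of probability at least $1-Ce^{-B}$ on which
$$(4.3)\qquad\Big|\int e^{\mathrm ik(rz+r'z')}dx\Big|\le\vartheta:=CB^{4d}p^{-d}\qquad(1\le|r|\le d,\ |r'|\le d).$$
Note that $\vartheta\to0$ as $B\to\infty$. In particular, on $\mathcal E$,
$$(4.4)\qquad|\langle f_z,f_{z'}\rangle|\le\delta^2\vartheta,\qquad\big|\|f_z\|^2-\delta^2/2\big|\le\delta^2\vartheta.$$

*Likelihood ratios.* Let $P_z$ be the law of $(X,Y)$ with uniform design, regression function $f_z$ and standard normal errors. Let $Q$ be the law with uniform design and $Y=\delta\cos U+Z$. Here $U$ is uniform on $[0,2\pi]$, $Z$ is standard normal, and $X,U,Z$ are independent. The law $Q$ belongs to the model with the same link. Its regression function is zero, which corresponds to the constant index $\pi/(2k)$.

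Let $\phi$ be the standard normal density and $q$ the density of $Y$ under $Q$. By Jensen's inequality, $q\ge e^{-\delta^2/4}\phi$. Expand in a Fourier series
$$\frac{\phi(y-\delta\cos\theta)}{q(y)}=1+\sum_{r\ne0}\psi_r(y)e^{\mathrm ir\theta}.$$
With the Hermite polynomials $He_t$,
$$\frac{\phi(y-\delta\cos\theta)}{\phi(y)}=\sum_{t\ge0}\frac{He_t(y)\,\delta^t\cos^t\theta}{t!}.$$
The $r$th Fourier coefficient of $\cos^t\theta$ is at most one in modulus and vanishes for $t<|r|$. Hence
$$E_Q|\psi_r(Y)|^2\le e^{\delta^2/4}\sum_{t\ge|r|}\delta^{2t}/t!\le4\delta^{2|r|}.$$
Write $\Lambda_z=dP_z/dQ-1$. Then $E_Q(\Lambda_z|X)=0$, and
$$\chi(z,z'):=E_Q\Lambda_z\Lambda_{z'}=\sum_{r,r'\ne0}E_Q(\psi_r\psi_{r'})\int e^{\mathrm ik(rz+r'z')}dx.$$
Thus $|\chi|\le C\delta^2$ always. The terms with $\max(|r|,|r'|)>d$ contribute at most $C\delta^{d+2}\le C\delta^2p^{-d}$. Together with (4.3) this gives
$$(4.5)\qquad|\chi(z,z')|\le C\delta^2\vartheta\quad\text{on }\mathcal E.$$
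Put $e=L(2\beta\gamma+d)-4d-1$, and let $B$ be the smallest integer with $B^e\ge n$. Then $n|\chi|\le C/B$ on $\mathcal E$.

*The risk bound.* Let $\widehat f$ have order $D\le\sqrt B$, and let $R_0=E_Q\|\widehat f\|^2$ be its risk under $Q$. If $R_0\ge\delta^2$, the bound (4.7) below holds. So assume $R_0<\delta^2$.

The likelihood ratio of the sample is $\sum_S\Lambda_{z,S}$, where $\Lambda_{z,S}=\prod_{i\in S}\Lambda_z(X^i,Y^i)$. Given the design, this is its Hoeffding decomposition under $Q$. By (2.3), $\widehat f(x)$ has no Hoeffding components of order larger than $D$. So it is orthogonal to $\Lambda_{z,S}$ for $|S|>D$.

Write $E_z$ for the average over the prior. The Cauchy–Schwarz inequality gives
$$E_zE_{P_z}\langle\widehat f,f_z\rangle=E_Q\int\widehat f(x)\,E_z\Big[f_z(x)\sum_{|S|\le D}\Lambda_{z,S}\Big]dx\le(R_0V)^{1/2},$$
where, by orthogonality,
$$(4.6)\qquad V=E_{z,z'}\Big[\langle f_z,f_{z'}\rangle\sum_{t=0}^D\binom nt\chi(z,z')^t\Big].$$
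By (4.4) and (4.5), the event $\mathcal E$ contributes at most $2\delta^2\vartheta$ to (4.6) for large $n$. Its complement contributes at most $C\delta^2e^{-B}(D+1)(Cn)^D$. This is $o(\delta^2)$, because $D\le\sqrt B$ and $\log n=O(\log B)$. Hence $V=o(\delta^2)$, and
$$E_zE_{P_z}\|\widehat f-f_z\|^2\ge E_z\|f_z\|^2-2(R_0V)^{1/2}=\delta^2/2-o(\delta^2).$$
In both cases, for large $n$,
$$(4.7)\qquad R_n(\widehat f)\ge\delta^2/3.$$
Finally, $\delta^2$ is of order $n^{-2\beta\gamma L/e}$, and $2\beta\gamma L/e\to a_1$ as $L\to\infty$. Choosing $L$ large and $c=1/(2e)$ proves the theorem.

4.3. *Proofs of Theorem* 2.2 *and Corollary* 2.1. Put $k=p^\beta$. On each cube there are at most $Cp^{d\beta(\beta+1)/2}\le Cn^{\beta(\beta+1)/2}$ candidates. By (2.6), each space $\mathcal S_P$ is spanned by at most
$$(4.8)\qquad K=Cp^{\beta-1}(\log n)^{\gamma-1}$$
explicit functions. There are $O(n)$ cubes and each least squares fit costs $O(n^3)$ operations. This proves the bound on the running time.

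LEMMA 4.2. *For each $f$ in* (2.1) *and each cube, there are a candidate $P$ and $g\in\mathcal S_P$ such that $|f-g|\le Ck^{-\gamma}(\log n)^{\gamma-1}$ on the cube.*

PROOF. Take the Taylor polynomial of $m_j$ of degree $\beta-1$ at $x_j^0$, written in the variable $t_j$. Round its coefficients toward zero to multiples of $1/k$ and call the result $P_j$. Then $P=\sum_jP_j$ is a candidate. The remainder $u_j=m_j-P_j$ is bounded by $C/k$, and its $\beta$th derivative in $t_j$ is bounded by $1/k$. With $u=\sum_ju_j$, Taylor's formula gives
$$(4.9)\qquad f=\sum_{r=0}^{\gamma-1}F^{(r)}(P)\,u^r/r!+O(k^{-\gamma}).$$

Take differences of piecewise Taylor approximations on successive dyadic partitions. This gives expansions $u_j=\sum_{l\ge0}u_{j,l}$ on $[0,1]$ and $F^{(r)}=\sum_{l\ge0}F_{r,l}$ on $J_P$ into terms of level $l$, with
$$|u_{j,l}|\le Ck^{-1}2^{-\beta l}\quad(l\ge0),\qquad|F_{r,0}|\le C,\qquad|F_{r,l}|\le C(p2^l)^{-(\gamma-r)}\quad(l\ge1).$$
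Insert these expansions into (4.9). Let $g$ be the sum of the products whose levels satisfy (2.6). Then $g\in\mathcal S_P$.

Consider an omitted product, with $N=l_0+\cdots+l_r$ and $2^N>p^{\beta-1}$. If $l_0\ge1$, then $\beta\ge\gamma-r$ shows that it is bounded by $Ck^{-r}(p2^N)^{-(\gamma-r)}$. If $l_0=0$, then $r\ge1$ and it is bounded by $Ck^{-r}2^{-\beta N}$. For given $r$ and $N$ there are at most $C(N+1)^r$ products. Summing over $N$ gives at most
$$C(\log n)^{\gamma-1}\big[k^{-\gamma}+k^{-r-(\beta-1)}\mathbf 1(r\ge1)\big].$$
Since $r+\beta-1\ge\gamma$ for $r\ge1$, the lemma follows. $\square$

Let $\widetilde f$ be the estimate before truncation. It is a least squares estimate over a union $\mathcal G$ of $M$ linear spaces, one for each assignment of candidates to cubes. These spaces have dimension at most $K'=p^dK$, and $\log M\le Cp^d\log n$.

Let $g\in\mathcal G$ be the function given by Lemma 4.2, and let $\|\cdot\|_n$ be the empirical norm. The least squares inequality yields
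$$\|\widetilde f-g\|_n\le2\|f-g\|_n+2\max_{\mathcal S}\|\Pi_{\mathcal S}\varepsilon\|_n.$$
Here $\mathcal S$ runs through the $M$ spaces, and $\Pi_{\mathcal S}$ is the empirical projection onto the span of $\mathcal S$ and $g$. By (A1) and a union bound, the square of the maximum has expectation at most $C(K'+\log M)/n$. Truncation does not increase the error, because $|f|\le1$.

To pass to the population norm we use Theorems 9.4, 9.5 and 11.2 of Györfi et al. [10]. For the truncated elements $\bar g$ of $\mathcal G$ and $0<t<1$, they imply
$$\mathbb P\big(\|\bar g-f\|>2\|\bar g-f\|_n+t\text{ for some }\bar g\big)\le M(C/t)^{CK'}e^{-nt^2/C}.$$
Integrating this bound, we obtain
$$(4.10)\qquad E\|\widehat f_{\rm loc}-f\|^2\le C\Big[\sup|f-g|^2+\frac{K'\log n+\log M}n\Big].$$
By (4.8) and Lemma 4.2, the right-hand side is at most
$$C(\log n)^{2\gamma}\big(p^{-2\beta\gamma}+p^{d+\beta-1}/n\big).$$
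The choice of $p$ proves Theorem 2.2.

For Corollary 2.1, replace $\mathcal S_P$ by the span of the single function $F(P(x))$. The approximation error is at most $Cp^{-\beta}$, and now $K'=p^d$. Then (4.10) with $p=\lceil n^{1/(2\beta+d)}\rceil$ gives the upper bound. The lower bound is Theorem 2.1 with $\gamma=1$.

4.4. *Proof of Theorem* 2.3. *Proof of* (i). Fix a cube and use the $L_2$ norm on it. For each pair of candidates $P,P'$, query $\varphi(x,y)=y\psi(x)$ for the elements $\psi$ of an orthonormal basis of $\mathcal S_P+\mathcal S_{P'}$. Each answer has error at most $n^{-1/2}$. This yields a function $\widehat g_{P,P'}$ within distance $\kappa=(2K/n)^{1/2}$ of the projection of $f$ onto that space.

Choose $\widehat P$ to minimize $\max_{P'}\|\widehat g_{P,P'}-\widehat g_{P,P}\|$. Let $P^*$ be the candidate of Lemma 4.2, and let $\rho$ be the distance from $f$ to $\mathcal S_{P^*}$. The criterion at $P^*$ is at most $\rho+2\kappa$, and $\|\widehat g_{\widehat P,P^*}-f\|\le\rho+\kappa$. Therefore
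$$\|\widehat g_{\widehat P,\widehat P}-f\|\le2\rho+3\kappa.$$
Summing the squares over the $p^d$ cubes proves (i).

*Proof of* (ii). We now randomize the link as well. Fix a small $\eta>0$. For a large integer $p$ put
$$k=\lceil p^{\beta+2\eta}\rceil,\qquad\delta=k^{-\gamma}/\log k,\qquad q=p^\eta.$$
With independent random signs $s_\omega$, let
$$F(t)=\delta k^{-1/2}\sum_{\omega=k}^{2k-1}s_\omega\cos(2\pi\omega t).$$
By Hoeffding's inequality on a grid of $k^2$ points, with probability tending to one we have $\sup|F^{(r)}|\le C\delta k^r(\log k)^{1/2}$ for all $r\le\gamma$. On this event (A3) holds and $|F|\le1/2$, if $p$ is large.

Let $w\ge0$ be a smooth function supported in $(-1,1)$ with $\sum_{i\in\mathbb Z}w(t-i)=1$. Put $m_1(x)=x$ and
$$m_j(x)=k^{-1}\sum_{i=0}^p\xi_{j,i}\,w(px-i),\qquad j\ge2.$$
The $\xi_{j,i}$ are i.i.d. with density proportional to $[\sin(t/2T)/t]^{2T}$, where $T$ is an integer with $(2T-1)\eta>1$. With probability tending to one, $\max|\xi_{j,i}|\le p^\eta$, and then (A2) holds for large $p$.

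The characteristic function of $\xi_{j,i}$ vanishes outside $[-1,1]$. At each $x$, one of the weights $w(px-i)$ is at least $1/2$. Hence
$$(4.14)\qquad E\,e^{2\pi\mathrm i\omega m_j(x)}=0\qquad(\omega\ge k,\ j\ge2).$$

Let $|\cdot|_q$ denote the $L_q$ norm under the prior, and let $g\in L_2[0,1]$. Split $\int ge^{2\pi\mathrm i\omega m_j}$ into the integrals over the $p$ intervals $I$ of length $1/p$. By (4.14) these have mean zero, and they are bounded by $p^{-1/2}\|g\mathbf 1_I\|$. The even-numbered terms are independent, and so are the odd-numbered ones. Hoeffding's inequality gives
$$\Big|\int ge^{2\pi\mathrm i\omega m_j}\Big|_q\le(Cq/p)^{1/2}\|g\|.$$

Now let $h\in L_2[0,1]^d$ be real, and put
$$h_\omega=\int he^{2\pi\mathrm i\omega x_1}dx_1,\qquad Z_\omega=\int h_\omega\prod_{j\ge2}e^{2\pi\mathrm i\omega m_j(x_j)}\,dx_2\cdots dx_d.$$
Apply the preceding bound to one coordinate at a time, conditionally on the others, and use Minkowski's integral inequality between the steps. This gives $|Z_\omega|_q\le(Cq/p)^{(d-1)/2}\|h_\omega\|$.

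We have $\langle h,f\rangle=\delta k^{-1/2}\sum_\omega s_\omega\operatorname{Re}Z_\omega$ and $\sum_\omega\|h_\omega\|^2\le\|h\|^2$. Khintchine's inequality and Minkowski's inequality therefore yield
$$|\langle h,f\rangle|_q\le\delta\,(Cq)^{d/2}(kp^{d-1})^{-1/2}\|h\|.$$
Let $p$ be the smallest integer with $\delta^{-2}kp^{d-1}q^{-d-1}\ge n$. The last bound is then at most $C(qn)^{-1/2}\|h\|$. By Markov's inequality, for large $n$,
$$(4.15)\qquad\mathbb P\big(|\langle h,f\rangle|>\|h\|/(2\sqrt n)\big)\le e^{-q}\qquad\text{for every fixed }h.$$

Every query can be written as $\varphi(x,y)=\varphi_0(x)+yh(x)$. Its expectation is $\int\varphi_0+\langle h,f\rangle$. If $|f|\le1/2$, its variance is at least $\int h^2(1-f^2)\ge3\|h\|^2/4$. So the answer $\int\varphi_0$ is admissible outside the event in (4.15). We give this answer whenever it is admissible, and the exact expectation otherwise.

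Fix the random choices of the algorithm and run it with the answers $\int\varphi_0$. Its queries and its output $\widehat f_0$ then do not depend on $f$. Suppose that it makes at most $e^{q/2}$ queries. By (4.15), with prior probability tending to one, (A2) and (A3) hold and the actual run coincides with this run.

Orthogonality in $x_1$ gives $\|f\|^2=\delta^2/2$. We may assume that $\widehat f_0$ is square integrable. Applying (4.15) to $h=\widehat f_0$ shows that, with probability tending to one,
$$\|\widehat f_0-f\|^2\ge\delta^2/2-1/(4n)\ge\delta^2/3,$$
because $n\delta^2\to\infty$. Averaging over the random choices of the algorithm, we find a fixed $f$ in the model for which the error is at least $\delta^2/3$ with probability at least $1/2$. Finally,
$$n=p^{2\beta\gamma+\beta+d-1+O(\eta)},\qquad\delta^2=p^{-2\beta\gamma+O(\eta)}.$$
Choosing $\eta$ and then $c$ small enough proves (ii).

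4.5. *Proof of Theorem* 2.4. We need smooth components for which (2.7) is a linear combination of parities at every point, including the points between two cells. This is achieved by a device from signal transmission, minimum shift keying [21].

Let $\theta:[0,1]\to[0,\pi/2]$ be smooth, equal to $0$ on $[0,1/3]$ and equal to $\pi/2$ on $[2/3,1]$. Given the signs $b$, choose $\Theta_j(0)\in\{0,\pi\}$ with $e^{\mathrm i\Theta_j(0)}=b_{j,0}$. For $v=0,\dots,p-1$ and $x\in[v/p,(v+1)/p]$, define
$$\Theta_j(x)=\Theta_j(v/p)+b_{j,v}\,b_{j,v+1}\,\theta(px-v).$$
The second index of $b$ is taken modulo $p$. The function $\Theta_j$ is smooth. By induction, $e^{\mathrm i\Theta_j(v/p)}=\mathrm i^vb_{j,v}$, and hence
$$(4.16)\qquad e^{\mathrm i\Theta_j(x)}=\mathrm i^v\big[b_{j,v}\cos\theta(px-v)+\mathrm i\,b_{j,v+1}\sin\theta(px-v)\big].$$

Put $k=C_0p^\beta$, $\delta=k^{-\gamma}$, $m_j=\Theta_j/k$ and $F(t)=\delta\cos(kt)$. For a large enough constant $C_0$, (A2) and (A3) hold. Let $v_j$ be the number of the cell containing $x_j$. Multiplying out (4.16) gives
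$$(4.17)\qquad f(x)=\delta\sum_{\sigma\in\{0,1\}^d}W_\sigma(x)\prod_{j=1}^db_{j,v_j+\sigma_j}.$$
The functions $W_\sigma$ are explicit, do not depend on $b$, and satisfy $|W_\sigma|\le1$.

On the first and the last third of a cell, $\Theta_1$ takes two constant values that differ by $\pi/2$. Therefore, for uniform $X$ and every $b$,
$$(4.18)\qquad\mathbb P\big(|f(X)|\ge\delta/\sqrt2\big)\ge1/3.$$

We generate a regression observation from the equations as follows. With probability $1-2^{d+1}\delta$, output a uniform $X$ and an independent fair sign $Y$. Otherwise take a new equation $(u,y)$ and draw $\sigma$ uniformly from $\{0,1\}^d$. Draw $X$ uniformly from the cube with cell numbers $v_j=u_j-\sigma_j$ modulo $p$, and draw $Y\in\{-1,1\}$ with mean $W_\sigma(X)y$.

In both branches $X$ is uniform, and in the second branch it is independent of $\sigma$. Under the null distribution, $E(Y|X)=0$. Under the planted distribution, given $b$, (4.17) shows that
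$$E(Y|X=x)=2^{d+1}\delta\cdot2^{-d}\sum_\sigma W_\sigma(x)\cdot\frac12\prod_jb_{j,v_j+\sigma_j}=f(x).$$
In both cases the observations are i.i.d. from a distribution that satisfies (A1)–(A3). Carrying out the construction with polynomially many bits changes the relevant probabilities by $o(1)$.

Suppose now that a polynomial-time estimate has $R_n(\widehat f)\le n^{-2a_1-\tau}$ for all large $n$. Take
$$n=\lfloor p^{d/2+\beta\gamma-2\eta}\rfloor.$$
The expected number of equations needed to generate $n$ observations is $2^{d+1}\delta n=O(p^{d/2-2\eta})$. So $\lfloor p^{d/2-\eta}\rfloor$ equations suffice with probability tending to one. Since $2a_1(d/2+\beta\gamma)=2\beta\gamma$, we have $R_n(\widehat f)\le\delta^2p^{-\eta}$ if $\eta$ is small and $p$ is large.

Evaluate $\widehat f$ at $\lceil\log p\rceil$ independent uniform points. Declare the equations planted if one of the values exceeds $\delta/3$ in modulus. By Markov's inequality, with probability tending to one all these values are within $\delta/3$ of the true regression function. Under the null distribution the test is then correct. Under the planted distribution, (4.18) shows that with probability tending to one $|f|\ge\delta/\sqrt2$ at one of the points, and the test is again correct. The test runs in time $p^{O(1)}$. This contradicts (H) and completes the proof.
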